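\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
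\newcommand{\cW}{\mathcal{W}}
\newcommand{\scX}{\mathscr{X}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HHH}{\mathrm{HHH}}
\newcommand{\SBim}{\mathrm{SBim}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\cHom}{\mathcal{H}\mathrm{om}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Ts}{\mathrm{T}^*}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rk}{rk}

\title{HOMFLYPT homology and instantons of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Hilbert space of a closed braid in the Oblomkov--Rozansky model for instantons of any positive rank, for strands of any charges, and over the integers or any field. It is the colored HOMFLYPT homology of the link. In rank one we also show that the category of stable matrix factorizations is the homotopy category of singular Soergel bimodules.
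\end{abstract}

\maketitle

\section{Introduction}

Oblomkov and Rozansky \cite{OR} view a closed braid \(\beta\) as a configuration of defects in a 3d B-model. The target of the model is the moduli space \(\scM_{n;r}\) of \(n\) instantons of rank \(r\), and the braid defines a matrix factorization \(\Phi(\beta)\). Their main theorem on links \cite[Theorem 1.0.1]{OR}, which rests on \cite{OR16,OR20}, identifies the morphisms from \(\Phi(1)\) to \(\Phi(\beta)\), twisted by an exterior algebra, with HOMFLYPT homology. It has three restrictions: the rank is one, all strands have charge one, and the coefficients are complex. In this paper we remove all three.

Let \(\kk\) be \(\ZZ\) or a field, and put \(V=\kk^n\), \(G=\GL(V)\), \(\frg=\mathfrak{gl}(V)\). A composition \(\bk=(k_1,\dots,k_m)\) of \(n\) lists the charges, or colors, of the strands. Let \(\Fl_\bk\) be the scheme of flags \(V_\bullet\) with \(\rk V_i/V_{i-1}=k_i\). A point of \(\Ts\Fl_\bk\) is a pair \((V_\bullet,Y)\) with \(Y\in\frg\), \(YV_i\subset V_{i-1}\). We work with the categories
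\begin{gather*}
\MF^r_{\bk,\bl}=\MF_G(\scX^r_{\bk,\bl},W),\qquad W=\Tr X(Y_1-Y_2),\\
\scX^r_{\bk,\bl}=\bigl(\frg\times\Ts\Fl_\bk\times\Ts\Fl_\bl\times\Hom(\kk^r,V)\bigr)^{\st}.
\end{gather*}
Here \(X\in\frg\) and \(v=(v_1,\dots,v_r)\in\Hom(\kk^r,V)\). A triple \((X,Y,v)\) is \emph{stable} if the vectors \(v_i\) generate \(V\) under \(X\) and \(Y\). For \(r\geq1\) we require both \((X,Y_1,v)\) and \((X,Y_2,v)\) to be stable; for \(r=0\) there is no condition. The \((q,t)\)-graded module of morphisms is denoted \(\cHom_r\), and \(\cB\) is the bundle with fiber \(V^*\).

On the algebraic side let \(R=\kk[x_1,\dots,x_n]\) with \(\deg x_i=q^2\), and let \(R^\bk\) be the ring of invariants of \(S_{k_1}\times\dots\times S_{k_m}\). Let \(\SBim_{\bk,\bl}\) be the category of singular Soergel \((R^\bk,R^\bl)\)-bimodules. A colored braid \(\beta\) with both ends \(\bk\) has a Rickard complex in \(K^b(\SBim_{\bk,\bk})\), see \cite{HRW}; we denote it by \(\beta\) as well. Up to normalization of the gradings, the colored HOMFLYPT homology \cite{Kh,MSV,WW} is
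\[
\HHH^a(\beta)=H^*\bigl(\Ext^a_{R^\bk\otimes R^\bk}(R^\bk,\beta)\bigr),
\]
where \(\Ext^a\) is applied termwise and \(t\) records the degree in the complex. We construct functors \(\Phi\colon K^b(\SBim_{\bk,\bl})\to\MF^r_{\bk,\bl}\) and prove

\begin{theorem}\label{thm:main}
Let \(r\geq1\), and let \(\beta\) be a colored braid with both ends \(\bk\), or any other object of \(K^b(\SBim_{\bk,\bk})\). There are isomorphisms of bigraded \(\kk\)-modules
\[
\cHom_r\bigl(\Phi(1_\bk),\Phi(\beta)\otimes\Lambda^j(\cB^{\oplus r})\bigr)\cong
\begin{cases}
(q^2t^{r-1})^a\,\HHH^a(\beta),& j=ra,\\
0,& r\nmid j.
\end{cases}
\]
\end{theorem}

For example, the unknot of color one leads to the space \(\mathbb{A}^1\times\PP^{r-1}\) with \(\cB=\cO(-1)\). Among \(\cO,\dots,\cO(-r)\) only the first and the last bundle have cohomology, and they give \(\HHH^0\) and \(\HHH^1\).

The statement of \cite{OR} is the case \(r=1\), \(\bk=(1^n)\), \(\kk=\CC\). We follow \cite{OR16} in the choice between \(V\) and \(V^*\), and \cite{OR20} in the stability condition. Our construction of \(\Phi\) is independent of these papers, and we have not matched its line bundle and grading normalizations with theirs. The language of defects serves only as motivation: we do not construct a full TQFT.

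\subsection{The category of a line crossing the braid}

In \cite{OR} the Hilbert space is computed by cutting the plane in two ways. The first cut is a line crossing the braid, and its category is \(\MF^r_{\bk,\bk}\). In rank one we determine this category completely.

\begin{theorem}\label{thm:equiv}
For every \(r\geq0\) the functors \(\Phi\colon K^b(\SBim_{\bk,\bl})\to\MF^r_{\bk,\bl}\) are fully faithful and take tensor products to convolutions. For \(r=1\) they are equivalences.
\end{theorem}

\subsection{Sheaves on the instanton moduli space}

The second cut is a circle inside the closed braid. It leads to the category \(\mathrm{D}^{\mathrm{per}}(\scM_{n;r})\) of torus-equivariant two-periodic complexes with coherent cohomology.

\begin{theorem}\label{thm:sheaf}
For \(r\geq1\) there is an exact functor \(\CH\colon\MF^r_{\bk,\bk}\to\mathrm{D}^{\mathrm{per}}(\scM_{n;r})\) such that, for every representation \(E\) of \(G\) that is free of finite rank over \(\kk\),
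\[
H^*\bigl(\scM_{n;r},\CH(\cC)\otimes E\bigr)\cong\cHom_r\bigl(\Phi(1_\bk),\cC\otimes E\bigr).
\]
In particular, the cohomology of \(\CH(\Phi(\beta))\otimes\Lambda^{ra}(\cB^{\oplus r})\) is \((q^2t^{r-1})^a\,\HHH^a(\beta)\).
\end{theorem}

\subsection{Earlier work and the method}

The relation between \(\HHH\) and sheaves on Hilbert schemes was conjectured by Gorsky, Negu\c{t} and Rasmussen \cite{GNR}. Two-periodic versions were proved by Oblomkov and Rozansky \cite{OR20} and, by means of character sheaves, by Ho and Li \cite{HL}. These are the closest results known to us. Both concern uncolored braids, rank one and characteristic zero. In that setting \cite{OR20} also proves full faithfulness for Soergel bimodules. A description of the whole Hecke category by matrix factorizations is left there as a conjecture (Conjecture 7.3.1; see the introduction to \cite{HL}). Theorem~\ref{thm:equiv} gives such a description.

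Several of our tools come from earlier work. Restriction to the Kostant slice produces Soergel bimodules in \cite{Dodd,OR20}. The plan of treating webs by an induction in the style of \cite{Jones,Wu}, and then braids by a degree argument, is that of \cite{OR20}. Towers of projective bundles are used in rank one in \cite{GNR,OR16}. Our factorizations are modeled on the Koszul complex of a vector field \cite{CL,HR} and on associated graded of Hodge modules \cite{CDK}.

The new step is to equip \(\Lambda^\bullet(\cB^{\oplus r})\) with the Koszul differential of the section
\[
s=(Y_1v_1,v_2,\dots,v_r).
\]
With this differential the morphism complex localizes to the Kostant slice, where it computes Hochschild cohomology. A vanishing theorem shows that for webs the differential has no effect on cohomology. The comparison is therefore natural, and no step requires division.

In section~\ref{sec:mf} we fix conventions. In section~\ref{sec:webs} we attach factorizations to webs, and in section~\ref{sec:traces} we prove the vanishing theorem. Theorems~\ref{thm:main} and~\ref{thm:equiv} are proved in section~\ref{sec:soergel}, and theorem~\ref{thm:sheaf} in section~\ref{sec:chern}.

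\section{Categories of matrix factorizations}\label{sec:mf}

\subsection{Conventions}

All schemes are quasi-projective over \(\kk\) and carry an action of \(\TT=\mathbb{G}_m^2\), whose weights we write as monomials in \(q,t\). The entries of \(X\), \(Y\) and \(v\) have degrees \(q^2\), \(q^{-2}t^2\) and \(1\). A factorization of a function \(W\) of degree \(t^2\) is a \(\TT\)-equivariant quasi-coherent sheaf with an endomorphism \(D\) of degree \(t\) such that \(D^2=W\). The \(t\)-degree is the cohomological degree. Thus \(t\,\cC=\cC[-1]\), and a class of weight \(t^w\) in \(H^p\) has degree \(t^{p+w}\).

On a smooth scheme \(Z\) we use the dg derived category of factorizations \cite{EP}. The category \(\MF(Z,W)\) consists of the direct summands of coherent factorizations, and \(\MF_G(Z,W)\) is its category of homotopy \(G\)-invariants. So morphisms from \(\cC\) to \(\cC'\) are computed by \(R\Gamma_G(Z,\cC^\vee\otimes\cC')\), where \(R\Gamma_G=R\Gamma(G,R\Gamma(-))\). All functors are derived. We use the following standard facts; see \cite{EP}, and \cite{BFK} for the equivariant formalism.

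\begin{itemize}
\item[(M1)] The projection formula, Tor-independent base change and Grothendieck duality for projective maps hold. Push-forward with proper support preserves \(\MF\). A morphism is invertible if it is locally invertible after forgetting \(G\).
\item[(M2)] The support of an object of \(\MF\) is the closed set where its fiber is not acyclic. Push-forwards do not change under restriction to an open set containing the support. The support lies in the critical locus of \(W\), because locally \(\partial W=[\partial D,D]\).
\item[(M3)] Let \(s\) be a section of a vector bundle \(\cE\) and \(\xi\) a section of \(\cE^\vee\). Consider the Koszul factorization \((\Lambda^\bullet\cE^\vee,\iota_s+\xi\wedge)\) of \(\langle s,\xi\rangle\). If \(s\) is regular, its projection to \(\cO_{\{s=0\}}\) is an isomorphism. If \(\xi\) is regular, so is its projection to \(\Lambda^{\mathrm{top}}\cE^\vee|_{\{\xi=0\}}\).
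\end{itemize}

\subsection{Convolution and trace}

The convolution is \(\cC\star\cC'=\pi_{13*}(\pi_{12}^*\cC\otimes\pi_{23}^*\cC')\). It is computed on the space with three cotangent factors, where for \(r\geq1\) all three triples are stable. The unit is \(\one=\Delta_*\cO\), where \(\Delta\) is the diagonal embedding of \((\frg\times\Ts\Fl_\bk\times\Hom(\kk^r,V))^\st\). Pull-back gives a functor \(\MF^0_{\bk,\bl}\to\MF^r_{\bk,\bl}\), which we call restriction and omit from the notation.

Differentiating \(W\) along \(X\), along the first cotangent fiber, and along the action of \(\frg\) on the first cotangent bundle, we see that on the support of any object
\begin{equation}\label{eq:crit}
Y_1=Y_2,\qquad X\text{ preserves the first flag},\qquad [X,Y_1]=0.
\end{equation}
By the first equation, \(\pi_{13}\) is proper on supports. It also shows that stability of one triple implies stability of the others there, so by (M2) restriction commutes with convolution.

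For \(\cC\in\MF^r_{\bk,\bk}\) define the \emph{trace} \(\tau_r(\cC)=R\Gamma_G(\Delta^*\cC)\). Let \(\sw\) exchange the two cotangent factors, and let \(E\) be the bundle of a representation of \(G\). For \(\cC\in\MF^r_{\bk,\bl}\) and \(\cC'\in\MF^r_{\bl,\bk}\), base change and the same support argument give
\begin{equation}\label{eq:cyclic}
\tau_r\bigl((\cC\star\cC')\otimes E\bigr)\cong R\Gamma_G\bigl(\scX^r_{\bk,\bl},\cC\otimes\sw^*\cC'\otimes E\bigr)\cong\tau_r\bigl((\cC'\star\cC)\otimes E\bigr).
\end{equation}
These isomorphisms commute with the restriction maps \(\tau_0\to\tau_r\).

\section{Defects and webs}\label{sec:webs}

In this section \(r=0\).

\subsection{Values on correspondences}

A \emph{correspondence} is a connected smooth projective \(G\)-scheme \(M\) with an equivariant map \(m=(m_1,m_2)\colon M\to\Fl_\bk\times\Fl_\bl\). The maps \(m_i\) are smooth, since flag varieties are homogeneous. So correspondences can be composed: \(MM'=M\times_{\Fl_\bl}M'\). We write \(M^\op\) for the transposed correspondence.

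On \(\widehat M=M\times_{\Fl_\bk\times\Fl_\bl}\scX^0_{\bk,\bl}\), the matrix \(X\) defines a section of the tangent bundle of \(M\), and \(\xi=m_1^*Y_1-m_2^*Y_2\) is a section of \(\Omega^1_M\). Their pairing is \(W\). We place \(p\)-forms in degree \(q^{2p}t^{-p}\) and set
\begin{equation}\label{eq:PhiM}
K_M=(\Omega^\bullet_M,\ \iota_X+\xi\wedge),\qquad \Phi(M)=m_*K_M\otimes\omega_\bl^{-1}\in\MF^0_{\bk,\bl}.
\end{equation}
Here \(\omega_\bl\) is the bundle of top forms on \(\Fl_\bl\), graded by the same rule. By (M3) the diagonal correspondence goes to \(\one\). A map \(M'\to M\) of correspondences induces \(\Phi(M)\to\Phi(M')\) by pull-back of forms.

\begin{proposition}\label{prop:comp}
We have \(\Phi(M)\star\Phi(M')\cong\Phi(MM')\) and \(\Phi(M)^\vee\cong q^{2e}\,\sw^*\Phi(M^\op)\), where \(e=\dim\Fl_\bk+\dim\Fl_\bl-\dim M\) and dimensions are relative to \(\kk\).
\end{proposition}

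\begin{proof}
Put \(M''=MM'\). By base change, \(m_*K_M\star m'_*K_{M'}\) is the push-forward of
\[
K=\bigl(\Lambda^\bullet(\Omega^1_M\oplus\Omega^1_{M'}),\ \iota_X+(\xi,\xi')\wedge\bigr)
\]
from the vector bundle over \(\widehat{M''}\) with fiber coordinate \(Y_2\). Call its projection \(p\), and consider the exact sequence
\[
0\to\Omega^1_{\Fl_\bl}\to\Omega^1_M\oplus\Omega^1_{M'}\to\Omega^1_{M''}\to0.
\]
The contraction \(\iota_X\) kills the first term. The covector \((\xi,\xi')\) lifts \(\xi''\), and varying \(Y_2\) parametrizes all the lifts. Hence the inclusion \(\omega_\bl\otimes K_{M''}\to p_*K\) commutes with the differentials. Locally we may split the sequence and translate \(Y_2\). The inclusion then becomes the tensor product of \(K_{M''}\) with the inclusion of the constant top forms into the Koszul complex of the linear coordinates on the fiber. This is a homotopy equivalence, which proves the first formula.

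The wedge pairing identifies \(K_M^\vee\otimes\Omega^{\mathrm{top}}_M\) with \((\Omega_M^\bullet,\iota_X-\xi\wedge)=K_{M^\op}\). In our grading the relative dualizing complex of \(m\) is \(q^{2e}\,\Omega_M^{\mathrm{top}}\otimes\omega_\bk^{-1}\otimes\omega_\bl^{-1}\). The second formula now follows from Grothendieck duality.
\end{proof}

Together with \eqref{eq:cyclic} this gives, for all \(r\) and compatibly with restriction,
\begin{equation}\label{eq:homtrace}
\cHom_r\bigl(\Phi(M),\cC\otimes E\bigr)\cong q^{2e}\,H^*\tau_r\bigl((\Phi(M^\op)\star\cC)\otimes E\bigr).
\end{equation}

\begin{proposition}\label{prop:bundle}
Let \(M\) be a correspondence.
\begin{enumerate}
\item If \(\cE\) is an equivariant bundle of rank \(c\) on \(M\), then \(\Phi(\PP(\cE))\cong\bigoplus_{i=0}^{c-1}q^{2i}\Phi(M)\), and the summand \(i=0\) is embedded by pull-back.
\item If \(\widetilde M\) is the blow-up of \(M\) along a connected smooth invariant subscheme \(Z\) of codimension \(c\), there is an exact triangle
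\[
\Phi(M)\to\Phi(\widetilde M)\to\bigoplus_{i=1}^{c-1}q^{2i}\Phi(Z).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Supports are closed and \(\TT\)-invariant, and \(\TT\) contracts \(\scX^0_{\bk,\bl}\) onto the locus \(X=Y_1=Y_2=0\). So a morphism is invertible as soon as its restriction to this locus is. On this locus \(m_*K_M\) becomes \(\bigoplus_p m_*\Omega^p_M[p]\).

(1) Let \(0\to\Omega^1\to J\to\cO\to0\) be the Atiyah sequence of \(\cO(1)\) on \(\PP(\cE)\). The linearization of \(\cO(1)\) extends \(\iota_X\) to a map \(J\to\cO\). We obtain a morphism
\[
h\colon q^2\cO\cong[\Omega^1\to J]\longrightarrow(\Omega^\bullet,\iota_X),
\]
which at \(X=0\) is the Chern class of \(\cO(1)\) in \(H^1(\Omega^1)\). The dg algebra \((\Omega^\bullet,\iota_X)\) acts on \(K_{\PP(\cE)}\) by the wedge product. Composing pull-back with \(1,h,\dots,h^{c-1}\) gives a map \(\bigoplus q^{2i}\Phi(M)\to\Phi(\PP(\cE))\). On the locus above it is induced by the projective bundle isomorphisms \(\bigoplus_{i<c}\Omega^{p-i}_M[-i]\cong f_*\Omega^p_{\PP(\cE)}\), where \(f\) is the projection to \(M\).

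(2) Let \(\widetilde Z\) be the exceptional divisor and \(f\colon\widetilde M\to M\) the projection. The blow-up formula for differential forms says that
\[
\Cone(\Omega^p_M\to f_*\Omega^p_{\widetilde M})\longrightarrow\Cone(\Omega^p_Z\to f_*\Omega^p_{\widetilde Z})
\]
is an isomorphism. Both formulas for forms hold over any base \cite{Stacks}. Hence the cone of \(\Phi(M)\to\Phi(\widetilde M)\) maps isomorphically to the cone of \(\Phi(Z)\to\Phi(\widetilde Z)\), which is computed by (1).
\end{proof}

\subsection{Restriction to the diagonal}

Write \(\Fl_\bk=G/P\). Let \(\frp\) be the Lie algebra of \(P\) and \(\frn\) that of its unipotent radical. We identify \(G\)-equivariant objects on \(\frg\times\Ts\Fl_\bk\) with \(P\)-equivariant objects on \(\frg\times\frn\).

\begin{proposition}\label{prop:diag}
Let \(M\subset\Fl_\bk\times\Fl_\bk\) be a correspondence that is a closed subscheme containing the diagonal. Let \(\frm\subset\frn\) be its conormal space at the base point.
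\begin{enumerate}
\item Up to a power of \(q\), the complex \(\Delta^*\Phi(M)\) has a finite filtration with quotients \(t^i\Lambda^i\frm^*\otimes\cO_{\frp\times\frm}\), \(0\leq i\leq\rk\frm\).
\item The quotients with \(i>0\) have no \(P\)-equivariant cohomology. For \(i=0\) the cohomology lies in \(t\)-degree zero, and if \(\bk=(1^n)\) it is the ring \(R\) of polynomials in the diagonal entries of \(X\).
\end{enumerate}
In particular, \(\cHom_0(\one,\Phi(M))\) lies in \(t\)-degree zero.
\end{proposition}

\begin{proof}
(1) Take a finite resolution of \(m_*K_M\) by equivariant locally free factorizations, restrict it to \(\Delta\), and filter by the canonical truncations of the resolution. The quotients are the sheaves \(\mathrm{Tor}_p(m_*K_M,\cO_\Delta)[p]\) with the induced differential. Since \(M\) contains the diagonal, they equal \(t^{-p}\Lambda^p\frm\otimes K_M|_\Delta\).

At the base point the tangent space of \(M\) is \(\frg/\frp\oplus\nu\). The first summand is tangent to the diagonal, and \(\nu=\ker dm_2\) is dual to \(\frn/\frm\). On \(\Delta\) the vector field is \((X\bmod\frp,0)\) and the covector is \((0,Y\bmod\frm)\). By (M3), \(K_M|_\Delta\cong\cO_{\frp\times\frm}\otimes\det(\frn/\frm)\), with the determinant graded as a bundle of forms. After the twist by \(\omega_\bk^{-1}\) it becomes \((q^{-2}t)^{\rk\frm}\det\frm^*\). Now put \(i=\rk\frm-p\).

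(2) Let \(L\) be the Levi subgroup of \(P\), with Lie algebra \(\mathfrak l\), and let \(U\) be the unipotent radical. Choose a central cocharacter of \(L\) that has positive weights on \(\frn\). Its weights on \(\kk[\frp\times\frm]\otimes\Lambda^\bullet\frm^*\) and on \(\kk[U]\) are non-positive, and the weight zero parts are \(\kk[\mathfrak l]\) and \(\kk\). Only the weight zero part of the standard cochain complex of \(U\) contributes to the cohomology of \(L\). So the cohomology is zero for \(i>0\), and it is \(R\Gamma(L,\kk[\mathfrak l])\) for \(i=0\). If \(L\) is a torus, this is \(R\).

In general let \(B_L\subset L\) be a Borel subgroup, with Lie algebra \(\frb_L\). Apply the proof of proposition~\ref{prop:bundle}(1) to the group \(L\) and the tower of projective bundles \(L/B_L\to\Spec\kk\). It shows that \(R\Gamma(L,\kk[\mathfrak l])\) is a summand of the cohomology of \((\Omega^\bullet_{L/B_L},\iota_X)\). By (M3) the latter is \(R\Gamma(B_L,\kk[\frb_L])\), which equals \(R\) by the weight argument. The last claim follows from \eqref{eq:homtrace}.
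\end{proof}

\subsection{Relations between webs}

If \(\bk\) refines \(\bl\), the graph of \(\Fl_\bk\to\Fl_\bl\) and its transpose are called a merge and a split. A \emph{web} \(\gamma\) is a composition of merges and splits. It has the form
\begin{equation}\label{eq:web}
\gamma=\Fl_{\bk_0}\times_{\Fl_{\bl_1}}\Fl_{\bk_1}\times_{\Fl_{\bl_2}}\dots\times_{\Fl_{\bl_p}}\Fl_{\bk_p},
\end{equation}
and it is \emph{closed} if \(\bk_0=\bk_p\). Its bimodule is
\[
B_\gamma=R^{\bk_0}\otimes_{R^{\bl_1}}R^{\bk_1}\otimes_{R^{\bl_2}}\dots\otimes_{R^{\bl_p}}R^{\bk_p}.
\]
By definition, \(\SBim_{\bk,\bl}\) consists of the summands of finite sums of \(q\)-shifts of the \(B_\gamma\) with \(\bk_0=\bk\) and \(\bk_p=\bl\).

Let \(\Fl\) be the full flag variety and \(\pi_\bk\subset\Fl_\bk\times\Fl\) the merge. Put \(\Theta_\bk=\pi_\bk^\op\pi_\bk=\Fl\times_{\Fl_\bk}\Fl\). A special case is the scheme \(\Theta_i\) of pairs of full flags that agree outside rank \(i\). A product of the \(\Theta_i\) is called a \emph{word}.

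\begin{proposition}\label{prop:rel}
\begin{enumerate}
\item \(\Phi(\Theta_i\Theta_i)\cong\Phi(\Theta_i)\oplus q^2\Phi(\Theta_i)\), and \(\Theta_i\Theta_j\cong\Theta_j\Theta_i\) if \(|i-j|>1\).
\item If \(|i-j|=1\), then \(\Phi(\Theta_i\Theta_j\Theta_i)\cong\Phi(\Theta_\bl)\oplus q^2\Phi(\Theta_i)\), where the flags in \(\Fl_\bl\) omit exactly the ranks \(i\) and \(j\).
\item For every \(\bl\), the object \(\Phi(\Theta_\bl)\) is a summand of \(\Phi(w)\) for some word \(w\).
\end{enumerate}
\end{proposition}

\begin{proof}
The scheme \(\Theta_i\Theta_i\) is a \(\PP^1\)-bundle over \(\Theta_i\), and the commutation is clear. This gives (1).

Let \(\bk\) be obtained from \(\bl\) by replacing a part \(k+1\) by \((k,1)\), and let \(j\) be the rank of the new subspace. The scheme \(M=\Fl_\bk\times_{\Fl_\bl}\Fl_\bk\) parametrizes pairs of hyperplanes in a subquotient of rank \(k+1\). Its blow-up \(\widetilde M\) along the diagonal parametrizes in addition a subspace of corank two contained in both. By proposition~\ref{prop:diag} the connecting map of the blow-up triangle vanishes, so
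\[
\Phi(\widetilde M)\cong\Phi(M)\oplus\bigoplus_{p=1}^{k-1}q^{2p}\one .
\]
Convolve with \(\Phi(\pi_\bk^\op)\) on the left and \(\Phi(\pi_\bk)\) on the right. The first summand becomes \(\Phi(\Theta_\bl)\). If \(k=2\) and all other parts are equal to one, we get (2) with \(i=j-1\). The case \(i=j+1\) is the same with lines in place of hyperplanes.

For any \(\bl\), the scheme \(\pi_\bk\Theta_j\pi_\bk^\op\) is a tower of projective bundles over \(\widetilde M\). Hence \(\Phi(\Theta_\bl)\) is a summand of \(\Phi(\Theta_\bk\Theta_j\Theta_\bk)\), and (3) follows by descending induction on the number of parts.
\end{proof}

\section{Traces of webs}\label{sec:traces}

For \(\bj=(j_1,\dots,j_r)\) put \(\Lambda^\bj=\Lambda^{j_1}\cB\otimes\dots\otimes\Lambda^{j_r}\cB\), so that \(\Lambda^j(\cB^{\oplus r})=\bigoplus_{|\bj|=j}\Lambda^\bj\). In this section we prove

\begin{theorem}\label{thm:pure}
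Let \(r\geq1\), and let \(\gamma,\gamma'\) be webs with the same ends.
\begin{enumerate}
\item The module \(\cHom_r(\Phi(\gamma),\Phi(\gamma')\otimes\Lambda^\bj)\) vanishes unless \(\bj=(a,\dots,a)\) for some \(a\). In that case it lies in \(t\)-degree \(a(r-1)\).
\item The restriction \(\cHom_0(\Phi(\gamma),\Phi(\gamma'))\to\cHom_r(\Phi(\gamma),\Phi(\gamma'))\) is an isomorphism.
\end{enumerate}
\end{theorem}

\subsection{Reduction to Coxeter words}

For \(I=\{i_1<\dots<i_p\}\subset\{1,\dots,n-1\}\) let \(c_I=\Theta_{i_1}\cdots\Theta_{i_p}\).

\begin{proposition}\label{prop:reduce}
Let \(h\) be a family of additive functors from the categories \(\MF^0_{\bk,\bk}\) to abelian groups. Suppose that \(h(q\,\cC)\cong h(\cC)\), and that \(h(\cC\star\cC')\cong h(\cC'\star\cC)\) whenever both sides are defined. If \(h(\Phi(c_I))=0\) for all \(I\), then \(h(\Phi(\gamma))=0\) for every closed web \(\gamma\).
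\end{proposition}

\begin{proof}
We first treat words, by induction on the length. By proposition~\ref{prop:rel} and the induction hypothesis, the vanishing of \(h\) on a word is unaffected by braid moves and cyclic rotations, and it holds if two adjacent letters coincide. By Tits' solution of the word problem, braid moves produce two equal adjacent letters in any non-reduced word, and they connect any two reduced words of a permutation. So we may assume that all words reached by our moves are reduced.

Suppose the word is \(wc\), where the letters of \(w\) are less than \(p\) and \(c\) is a strictly increasing word in letters \(\geq p\). Initially this holds with \(p=n\). An element of \(S_p\) has a reduced word that contains the letter \(p-1\) at most once. If it does not occur, we may lower \(p\). Otherwise write \(w=w'\Theta_{p-1}w''\). The word \(w''\) commutes with \(c\), so we can pass to \((w''w')(\Theta_{p-1}c)\) and again lower \(p\). In the end we reach some \(c_I\).

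Now let \(\gamma\) be the closed web \eqref{eq:web}. The scheme \(\pi_{\bk_0}\Theta_{\bl_1}\cdots\Theta_{\bl_p}\pi_{\bk_0}^\op\) is a tower of projective bundles over \(\gamma\). After a rotation, \(h(\Phi(\gamma))\) is therefore a summand of \(h(\Phi(\Theta_{\bl_1}\cdots\Theta_{\bl_p}\Theta_{\bk_0}))\). This group vanishes by proposition~\ref{prop:rel}(3) and the case of words.
\end{proof}

\subsection{Values on Coxeter words}

Let \(B\) be the upper triangular Borel subgroup, with Lie algebra \(\frb\supset\frn\). Each intermediate flag in a point of \(c_I\) consists of subspaces of the two end flags. So \(c_I\) is a closed subscheme of \(\Fl\times\Fl\). It contains the diagonal with codimension \(|I|\), and it contains each \(\Theta_i\) with \(i\in I\). Its conormal space is therefore
\[
\frm_I=\{Y\in\frn\mid Y_{i,i+1}=0\text{ for }i\in I\}.
\]
Put \(H_I=(\frb\times\frm_I\times\Hom(\kk^r,V))^\st/B\) and \(\mathcal N_I=\bigoplus_i t^i\Lambda^i\frm_I^*\).

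\begin{proposition}\label{prop:tower}
Let \(r\geq1\). The module \(H^*(H_I,\mathcal N_I\otimes\Lambda^\bj)\) vanishes unless \(\bj=(a,\dots,a)\), and then it lies in \(t\)-degree \(a(r-1)\). For \(\bj=0\) it is the ring \(R\) of polynomials in the diagonal entries of \(X\).
\end{proposition}

\begin{proof}
We use induction on \(n\), starting from the point \(n=0\), and we ignore powers of \(q\). Primes denote the data induced on \(V'=V/V_1\); in particular \(I'=\{i-1\mid i\in I,\ i>1\}\). Write
\[
X=\begin{bmatrix}x&\zeta\\0&X'\end{bmatrix},\qquad
Y=\begin{bmatrix}0&\eta\\0&Y'\end{bmatrix},\qquad
v=\begin{bmatrix}u\\v'\end{bmatrix}.
\]
The row \(\eta\) ranges over \(A\subset V'^*\), where \(A=V'^*\) if \(1\notin I\) and \(A=(V/V_2)^*\) if \(1\in I\). Put \(d=\rk A\). The kernel of \(B\to B'\) is \(\mathbb G_m\ltimes V'^*\). The first factor scales \((\zeta,\eta,u)\), and \(b\in V'^*\) translates it by \(\rho(b)\), where
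\[
\rho\colon V'^*\to V'^*\oplus t^{-2}A\oplus\cO^r,\qquad \rho(b)=\bigl(b(X'-x),\,bY',\,bv'\bigr).
\]

If \((X,Y,v)\) is stable, so is \((X',Y',v')\). Assume the latter. Then \(\rho\) is injective on every fiber: if \(\rho(b)=0\), the kernel of \(b\) is invariant and contains the image of \(v'\). Moreover, \((X,Y,v)\) is unstable exactly when \(V_1\) has an invariant complement containing the image of \(v\). This happens exactly when \((\zeta,\eta,u)\) lies in the image of \(\rho\). Hence \(H_I\) is the bundle of lines
\[
f\colon\PP(\cE)\to\mathbb A^1\times H_{I'},\qquad\cE=\operatorname{coker}\rho.
\]
We have \(\rk\cE=d+r\), \(\det\cE=t^{-2d}\det A\) and \(V_1=\cO(1)\).

Consider the exact sequences
\[
0\to A(1)\to\frm_I\to\frm_{I'}\to0,\qquad 0\to\cB'\to\cB\to\cO(-1)\to0.
\]
They give a filtration of \(\mathcal N_I\otimes\Lambda^\bj\) with quotients
\[
\mathcal N_{I'}\otimes(\Lambda^{\bj-\epsilon})'\otimes t^i\Lambda^iA^*\otimes\cO(-i-|\epsilon|),\qquad 0\leq i\leq d,\quad\epsilon\in\{0,1\}^r.
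\]
Since \(f_*\cO(-p)=0\) for \(0<p<d+r\), only two quotients survive the push-forward. The quotient with \(i=0\), \(\epsilon=0\) gives \(\mathcal N_{I'}\otimes(\Lambda^\bj)'\). For \(i=d\), \(\epsilon=(1,\dots,1)\) we use \(f_*\cO(-d-r)=t^{d+r-1}\det\cE\). The factors \(\det A\) cancel, and the power of \(t\) is \(d+(d+r-1)-2d\). So this quotient gives
\[
t^{r-1}\,\mathcal N_{I'}\otimes(\Lambda^{\bj-(1,\dots,1)})'.
\]
The first claim follows by induction. For \(\bj=0\) the second term is absent, and each step only adjoins the variable \(x\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:pure}]
By \eqref{eq:homtrace} and proposition~\ref{prop:comp}, it suffices to prove the same statements for traces of closed webs. We apply proposition~\ref{prop:reduce} twice. For (1), let \(h(\cC)\) be the sum of those components of the modules \(H^*\tau_r(\cC\otimes\Lambda^\bj)\) that are claimed to vanish. For (2), let \(h(\cC)\) be the cohomology of the cone of \(\tau_0(\cC)\to\tau_r(\cC)\). Both are cyclic by \eqref{eq:cyclic}.

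Filter \(\Delta^*\Phi(c_I)\) as in proposition~\ref{prop:diag}(1). The first functor vanishes on \(\Phi(c_I)\) by proposition~\ref{prop:tower}. By propositions~\ref{prop:diag}(2) and~\ref{prop:tower}, restriction induces the identity of \(R\) on the quotient \(i=0\), and the other quotients are acyclic on both sides. So the second functor vanishes on \(\Phi(c_I)\) too.
\end{proof}

\section{Soergel bimodules and link homology}\label{sec:soergel}

\subsection{The Kostant slice}

Define \(X_0\) by \(X_0e_i=e_{i+1}\) and \(X_0e_n=0\). Let \(\frc\) be the space of matrices
\[
X_c=X_0+e_1c,\qquad c\in V^*.
\]
The characteristic polynomial of \(X_c\) is \(z^n-c(e_1)z^{n-1}-\dots-c(e_n)\), and \(e_1\) is a cyclic vector. So the scheme of pairs \((X,v_1)\) with \(v_1\) cyclic is \(G\times\frc\). We let \(\TT\) act on the slice through this identification with the quotient by \(G\). The choice of slice is made so that
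\begin{equation}\label{eq:linear}
\Tr X_cY=\Tr X_0Y+c(Ye_1).
\end{equation}

Invariant flags in a cyclic module correspond to factorizations of the characteristic polynomial into monic factors. Thus the zero scheme of the vector field of \(X_c\) on \(\frc\times\Fl_\bk\) is \(\Spec R^\bk\). It is finite over \(\frc\), so the vector field is a regular section. Put \(C_\bk=\frc\times\Ts\Fl_\bk\), and let \(\cK_\bk\in\MF(C_\bk,\Tr X_cY)\) be the structure sheaf of the preimage of \(\Spec R^\bk\). The ring \(R^\bk\) acts on it.

Replace the first argument of \(\cHom(\cK_\bk,\cK_\bk)\) by its Koszul model (M3). The result is the Koszul resolution of the zero section of a vector bundle over \(\Spec R^\bk\). Hence
\begin{equation}\label{eq:endK}
R\Gamma(C_\bk,\cK_\bk^\vee\otimes\cK_\bk)=R^\bk.
\end{equation}
By duality for a regular embedding, \(\cK_\bk^\vee\) is the same structure sheaf twisted by \(\omega_\bk^{-1}\). Consider the Kn\"orrer functor on the derived category of finitely generated graded bimodules:
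\begin{gather*}
\KN\colon D^b(R^\bk\otimes R^\bl)\to\MF(C_\bk\times C_\bl,\ \Tr X_{c_1}Y_1-\Tr X_{c_2}Y_2),\\
\KN(N)=\cK_\bk\otimes_{R^\bk}N\otimes_{R^\bl}\cK_\bl^\vee.
\end{gather*}
Free bimodules generate the source, so \(\KN\) is fully faithful by \eqref{eq:endK}. The same equation shows that \(\KN\) takes tensor product over \(R^\bl\) to convolution over \(C_\bl\).

Let \(\delta\) be the embedding of the locus \(c_1=c_2\) into \(C_\bk\times C_\bl\). For \(\cC\in\MF^0_{\bk,\bl}\) we define \(\kappa(\cC)\) by
\[
\KN(\kappa(\cC))\cong\delta_*(\cC|_\frc),
\]
whenever the right side is in the image of \(\KN\). The loci \(c_1=c_2\) and \(c_2=c_3\) are transversal, so \(\delta_*\) respects convolution. We get natural isomorphisms
\begin{equation}\label{eq:kappamon}
\kappa(\cC\star\cC')\cong\kappa(\cC)\otimes_{R^\bl}\kappa(\cC').
\end{equation}
For a web \(\gamma\), the zero scheme of \(X_c\) on \(\frc\times\gamma\) is \(\Spec B_\gamma\). It is again finite over \(\frc\), so (M3) gives \(\kappa(\Phi(\gamma))\cong B_\gamma\).

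\subsection{Exterior powers and Hochschild degree}

Let \(\cW_{\bk,\bl}\subset\MF^0_{\bk,\bl}\) consist of the summands of finite sums of \(q\)-shifts of the objects \(\Phi(\gamma)\).

\begin{proposition}\label{prop:ext}
For \(r\geq1\) and \(\cC,\cC'\in\cW_{\bk,\bl}\) there are isomorphisms, natural in \(\cC\) and \(\cC'\),
\[
\cHom_r\bigl(\cC,\cC'\otimes\Lambda^{ra}(\cB^{\oplus r})\bigr)\cong(q^2t^{r-1})^a\Ext^a_{R^\bk\otimes R^\bl}(\kappa\cC,\kappa\cC').
\]
For \(a=0\), the composition with the restriction \(\cHom_0\to\cHom_r\) is the map induced by \(\kappa\).
\end{proposition}

\begin{proof}
Let \(K(s)=(\Lambda^\bullet(\cB^{\oplus r}),\iota_s)\) be the Koszul complex of \(s=(Y_1v_1,v_2,\dots,v_r)\). To give \(\iota_s\) degree \(t\), we shift the first copy of \(\cB\) by \(q^{-2}t\) and the other copies by \(t^{-1}\). We compute in two ways the cohomology of
\[
Q=R\Gamma_G\bigl(\scX^r_{\bk,\bl},\ \cC^\vee\otimes\cC'\otimes K(s)\bigr).
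\]

First, filter \(Q\) by the subcomplexes \(Q_{\leq j}\) of exterior degree at most \(j\). By theorem~\ref{thm:pure}(1), the quotient \(Q_j=Q_{\leq j}/Q_{<j}\) is acyclic unless \(j=ra\). In that case its cohomology lies in \(t\)-degree
\[
a(r-1)+a-(r-1)a=a.
\]
So \(Q_{<ra}\) has cohomology in degrees less than \(a\), and \(Q/Q_{\leq ra}\) in degrees greater than \(a\). It follows that both maps
\[
H^a(Q)\longleftarrow H^a(Q_{\leq ra})\longrightarrow H^a(Q_{ra})
\]
are isomorphisms. Taking the shifts into account, the left side of the proposition is \((q^2t^{r-1})^aH^a(Q)\), with \(H^a(Q)\) regarded as a \(q\)-graded module.

Second, on the support of \(\cC^\vee\otimes\cC'\otimes K(s)\) we have \(s=0\), and \([X,Y_1]=0\) by \eqref{eq:crit}. There \(v_2=\dots=v_r=0\) and \(Y_1\) kills all vectors \(X^iv_1\), so stability forces \(v_1\) to be cyclic for \(X\). By (M2) we may restrict to the open set where \(v_1\) is cyclic. We then pass to the slice and remove \(v_2,\dots,v_r\) by (M3). This gives
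\begin{equation}\label{eq:Qslice}
Q\cong R\Gamma\bigl(\frc\times\Ts\Fl_\bk\times\Ts\Fl_\bl,\ \cC^\vee\otimes\cC'\otimes K(Y_1e_1)\bigr).
\end{equation}

Let \(p\) be the retraction of \(\delta\) that forgets \(c_1\). By \eqref{eq:linear}, the potential on \(C_\bk\times C_\bl\) is \(p^*W+(c_1-c_2)(Y_1e_1)\). Let \(K\) be the Koszul factorization of the second term, with the regular section \(c_1-c_2\). By (M3), \(\delta_*(\cC|_\frc)\cong p^*(\cC|_\frc)\otimes K\), and clearly \(\delta^*K^\vee=K(Y_1e_1)\). By adjunction, the right side of \eqref{eq:Qslice} is therefore the complex of morphisms from \(\delta_*(\cC|_\frc)\) to \(\delta_*(\cC'|_\frc)\). Since \(\KN\) is fully faithful, \(H^a(Q)\cong\Ext^a(\kappa\cC,\kappa\cC')\).

All these identifications are natural. Under them, the inclusion \(Q_{\leq0}\to Q\) sends a morphism \(\varphi\) to \(\delta_*(\varphi|_\frc)\). This proves the last statement.
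\end{proof}

\subsection{Values on braids}

By theorem~\ref{thm:pure} and the case \(a=0\) of proposition~\ref{prop:ext}, the morphism complexes between objects of \(\cW_{\bk,\bl}\) have cohomology only in degree zero, and \(\kappa\colon\cW_{\bk,\bl}\to\SBim_{\bk,\bl}\) is fully faithful. Its source is closed under summands and its image contains every \(B_\gamma\), so it is an equivalence.

Over a dg category with morphisms concentrated in degree zero, one-sided twisted complexes are equivalent to ordinary bounded complexes \cite{BK}. Hence \(\kappa^{-1}\) extends to a fully faithful exact functor
\[
\Phi\colon K^b(\SBim_{\bk,\bl})\to\MF^0_{\bk,\bl},\qquad\Phi(B_\gamma)\cong\Phi(\gamma).
\]
For the same reason the natural isomorphism \eqref{eq:kappamon} extends to complexes, so that \(\Phi(\beta\otimes\beta')\cong\Phi(\beta)\star\Phi(\beta')\). For \(r\geq1\) we compose \(\Phi\) with restriction. The result is still fully faithful by theorem~\ref{thm:pure}(2). This proves the first half of theorem~\ref{thm:equiv}.

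\begin{proof}[Proof of theorem~\ref{thm:main}]
The filtration of \(\beta\) by its terms \(\beta^p\) gives a spectral sequence converging to the left side. The columns of its first page are
\[
\cHom_r\bigl(\one,\Phi(\beta^p)\otimes\Lambda^j(\cB^{\oplus r})\bigr).
\]
If \(r\nmid j\), they vanish by theorem~\ref{thm:pure}. If \(j=ra\), the page has a single row. By the naturality in proposition~\ref{prop:ext}, this row is the complex \((q^2t^{r-1})^a\Ext^a(R^\bk,\beta^\bullet)\). So the sequence degenerates at the second page, and there are no extension problems.
\end{proof}

\subsection{The stable category in rank one}

Let \(\bk=\bl=(1^n)\). Denote by \(\cL_i=V_i/V_{i-1}\) and \(\cL_i'\) the line bundles of the first and the second flag. Convolution with \(\one\otimes\cL_i\) on the left or on the right is the tensor product with \(\cL_i\) or \(\cL'_i\). With \(B_i=B_{\Theta_i}\) in degree zero, the mutually inverse Rouquier complexes are
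\[
\sigma_i=q^{-1}[B_i\to R],\qquad\sigma_i^{-1}=q^{-1}[q^2R\to B_i].
\]
The first map is multiplication, and the second sends \(1\) to \(x_i\otimes1-1\otimes x_{i+1}\). We need the Bernstein relation, known in related settings from \cite{BR,AK,OR17}.

\begin{proposition}\label{prop:JM}
We have \(\one\otimes\cL_i\cong\Phi(\sigma_i)\star(\one\otimes\cL_{i+1})\star\Phi(\sigma_i)\). For \(r=1\) we also have \(\one\otimes\cL_n\cong\one\).
\end{proposition}

\begin{proof}
The diagonal \(Z\subset\Theta_i\) is the divisor of zeros of the natural map \(\cL_i\to\cL'_{i+1}\). The vector field of \(X\) is tangent to \(Z\), so we may replace \(\Omega^\bullet_{\Theta_i}\) by \(\Omega^\bullet_{\Theta_i}(\log Z)\) in \eqref{eq:PhiM}. Call the resulting object \(\Psi\). Restriction of forms and the residue give exact triangles
\[
\Psi\otimes\cL_i\otimes\cL'^{-1}_{i+1}\to\Phi(\Theta_i)\to\one,\qquad q^2\one\to\Phi(\Theta_i)\to\Psi.
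\]
The functor \(\kappa\) takes restriction of forms to multiplication. So the first term of the first triangle is \(q\,\Phi(\sigma_i)\).

The differential of \(\sigma_i^{-1}\) spans the \(\kk\)-module of graded bimodule maps \(q^2R\to B_i\). So the map \(q^2\one\to\Phi(\Theta_i)\) corresponds to this differential times a scalar \(\lambda\). Line bundles on \(\Spec R\) are trivial, and hence twisting by them changes \(\kappa\) only by a power of \(q\). Thus \(\kappa(\Psi)\) is a shift of \(\ker(B_i\to R)\), which is a \(\kk\)-flat module in degree zero. This forces \(\lambda\) to be a unit. Therefore \(\Psi\cong q\,\Phi(\sigma_i^{-1})\), and comparing the two descriptions of \(\Psi\) gives the first formula.

For \(r=1\), the vector \(v\) defines a map \(\one\to\one\otimes\cL_n\). On the support of its cone, \(V_{n-1}\) contains \(v\) and is preserved by \(X\) and \(Y_1\), by \eqref{eq:crit}. No stable point has this property, so the cone is zero.
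\end{proof}

\begin{proof}[End of the proof of theorem~\ref{thm:equiv}]
Let \(r=1\), and let \(\mathcal T\) be the essential image of \(\Phi\). It is closed under convolution. It is thick, because the bounded homotopy category of an idempotent complete additive category is idempotent complete \cite{BS}. By proposition~\ref{prop:bundle}(1), any \(\cC\in\MF^1_{\bk,\bl}\) is a summand of
\[
\Phi(\pi_\bk)\star\bigl(\Phi(\pi_\bk^\op)\star\cC\star\Phi(\pi_\bl)\bigr)\star\Phi(\pi_\bl^\op).
\]
So we may assume that \(\bk=\bl=(1^n)\).

Stable triples \((X,Y_1,v)\) modulo \(G\) embed in the Grassmannian of rank \(n\) quotients of the span of words of length at most \(n\) in two letters. The quotient \(\mathcal X=\scX^1_{\bk,\bl}/G\) is locally closed in a vector bundle over the product of two flag bundles on this scheme. So \(\mathcal X\) is a smooth quasi-projective scheme, and some monomial \(\mathcal A\) in the \(\cL_i\) and \(\cL_i'\) is ample on it. By proposition~\ref{prop:JM}, \(\mathcal T\) contains all \(\one\otimes\cL_i^{\pm1}\). Hence it is closed under tensor product with \(\mathcal A^{\pm1}\).

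For an invariant closed set \(S\), let \(\MF_S\) be the subcategory of objects supported on \(S\). We use two facts from \cite[\S1.10]{EP}.
\begin{itemize}
\item[(a)] \(\MF_S\) is generated, as a thick subcategory, by coherent factorizations whose underlying sheaves are supported on \(S\).
\item[(b)] Restriction to the complement of \(S\) is fully faithful on \(\MF/\MF_S\).
\end{itemize}
They also hold \(\TT\)-equivariantly. Indeed, cut out \(S\) by homogeneous sections \(f_i\) of powers of \(\mathcal A\), and let \(J_N\) be the fiber of the map from \(\cO\) to the Koszul complex of the \(f_i^N\). By the \v{C}ech resolution, morphisms on the complement are \(\varinjlim\Hom(J_N\otimes\cC,\cC')\). This gives (b). It also shows that any \(\cC\in\MF_S\) is a summand of its product with such a Koszul complex, which gives (a).

Order the \(G\)-orbits \(O_1,O_2,\dots\) in \(\Fl\times\Fl\) by increasing dimension. Let \(S_i\subset\mathcal X\) be the preimage of \(O_1\cup\dots\cup O_i\). We prove by induction that \(\MF_{S_i}\subset\mathcal T\). Take \(\cC\in\MF_{S_i}\) and put \(\mathcal U=\mathcal X\setminus S_{i-1}\). By \eqref{eq:crit}, \(\cC|_{\mathcal U}\) is supported on the closed subscheme \(N\subset\mathcal U\) where the flags lie in \(O_i\) and \(Y_1=Y_2\). These conditions describe the conormal bundle of \(O_i\), so \(N\) is smooth and \(W|_N=0\).

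Let \(w\) be a reduced word for \(O_i\). Its Bott--Samelson map has image \(\overline{O_i}\) and is an isomorphism over \(O_i\). By (M3), \(\Phi(w)|_{\mathcal U}\) is a shift of a line bundle on \(N\).

Apply (a) to \(N\subset\mathcal U\), and filter by powers of the ideal of \(N\) and then by the kernel of \(D\). We see that \(\cC|_{\mathcal U}\) lies in the thick subcategory generated by coherent sheaves on \(N\). As \(N\) is smooth and \(\mathcal A\) is ample, this subcategory is generated by the shifts of \(\Phi(w)|_{\mathcal U}\otimes\mathcal A^p\), \(p\in\ZZ\). By (b), \(\cC\) lies in the thick subcategory generated by \(\mathcal T\) and \(\MF_{S_{i-1}}\), which is \(\mathcal T\).
\end{proof}

\section{The Chern character}\label{sec:chern}

We adapt the construction of \cite{OR18}, including its substitution \(U=Yg^{-1}\), to arbitrary \(r\) and \(\bk\). Let \(\mathscr A\) be the scheme of quadruples \((X,U,v,w)\), where \((X,U,v)\) is a stable triple and \(w\in\Hom(V,\kk^r)\). The entries of \(U\) and \(w\) have degrees \(q^{-2}t^2\) and \(t^2\). The moment map \(\mu=[X,U]+vw\) is smooth on \(\mathscr A\), because a matrix that commutes with \(X,U\) and kills the image of \(v\) is zero. By definition \(\scM_{n;r}=\mu^{-1}(0)/G\).

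\begin{proof}[Proof of theorem~\ref{thm:sheaf}]
Let \(\mathscr U\subset\mathscr A\times G\) be the open set where \((X,Ug,v)\) and \((X,gU,v)\) are stable. It contains \(\mathscr A\times\{1\}\). Let \(\Gamma\subset\mathscr U\times\Fl_\bk\) be given by the conditions \(w=0\) and \((V_\bullet,Ug)\in\Ts\Fl_\bk\). It is smooth over \(G\), and the projection \(b\colon\Gamma\to\mathscr U\) is proper. Define
\[
f\colon\Gamma\to\scX^r_{\bk,\bk},\qquad f=\bigl(X,\ (V_\bullet,Ug),\ (gV_\bullet,gU),\ v\bigr).
\]
Both maps are equivariant if \(G\) acts on \(g\) by conjugation. We have
\[
f^*W=\Tr X(Ug-gU)=b^*\Tr\bigl((g-1)\mu\bigr).
\]
So \(\widetilde\cC=b_*f^*\cC\) is a factorization of \(\Tr((g-1)\mu)\), and its restriction to \(\mu=0\) is a complex. Let \(p\) forget \(g\), and put
\[
\CH(\cC)=q^{2\dim\Fl_\bk}\,t^{-n^2}\,p_*\bigl(\widetilde\cC|_{\mu=0}\bigr).
\]

Both \(g-1\) and \(\mu\) are regular sections, and \(\det\frg\) is trivial. Applying (M3) twice to the Koszul factorization of \(-\Tr((g-1)\mu)\), we get \(\cO_{\{g=1\}}\cong t^{-n^2}\cO_{\{\mu=0\}}\). Tensor this isomorphism with \(\widetilde\cC\) and push it forward to \(\mathscr A\). At \(g=1\) the map \(f\) is \(\Delta\), so base change gives
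\[
i_*\CH(\cC)\cong q^{2\dim\Fl_\bk}\,(b|_{g=1})_*\Delta^*\cC,
\]
where \(i\) is the embedding of \(\mu^{-1}(0)\). As \(b\) is proper, \(\CH(\cC)\) has coherent cohomology. Now tensor with \(E\), take \(R\Gamma_G\), and apply \eqref{eq:homtrace} to the diagonal correspondence. The last claim follows from theorem~\ref{thm:main}.
\end{proof}

The full twist formula of \cite{GNR,OR18} also holds over \(\kk\).

\begin{corollary}
Let \(r=1\) and \(\bk=(1^n)\), and let \(FT\) be the full twist. Then
\[
\CH(\Phi(FT\cdot\beta))\cong\CH(\Phi(\beta))\otimes\det\cB^\vee .
\]
\end{corollary}

\begin{proof}
The full twist is the product of the Jucys--Murphy braids \(\sigma_i\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_i\). By proposition~\ref{prop:JM}, \(\Phi(FT)\cong\one\otimes\det V\). The functor \(\CH\) commutes with this twist by the projection formula.
\end{proof}

\end{document}
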